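\documentclass[a4paper,12pt]{article}
\usepackage{enumerate,theorem}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[height=22.5cm,width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Meromorphic quotients without strong quasi-properness.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parag{Abstract}
D. Barlet proved that a strongly quasi-proper meromorphic equivalence relation has a meromorphic quotient, and left open the case of a relation which is only quasi-proper. For a quasi-proper relation with generic classes of dimension $n$, we show that the strong condition is needed only where the fibers of the graph have dimension at least $n+2$. Hence a quotient always exists outside an analytic set of codimension at least $3$. When the classes have codimension at most $2$, we show that a meromorphic quotient exists with no properness or finiteness assumption. All three bounds are optimal. In particular, there is a quasi-proper analytic equivalence relation on a connected $5$-dimensional manifold which has no meromorphic quotient.

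\parag{AMS Classification} 32 C 15, 32 C 25, 32 H 04, 32 H 35.

\parag{Key words} Meromorphic equivalence relations, meromorphic quotients, minimal geometric flattening, quasi-proper maps, transversals.

\tableofcontents

\section{Introduction.}

Let $R\subset X\times X$ be the graph of a meromorphic equivalence relation on an irreducible complex space, with generic classes of dimension $n$ and codimension $d$. We ask whether these classes are the fibers of a meromorphic map defined on all of $X$.

For open relations on normal spaces the quotient exists by a theorem of B. Kaup [Ka.69]. The meromorphic case was studied by H. Grauert [G.86], B. Siebert [S.93], [S.94] and D. Mathieu [M.00]. Their regularity assumptions say, roughly, that limits of generic classes can be told apart on a compact set. Using the finite type cycles of [B.08], D. Barlet proved in [B.13, Theorems 3.2.1 and 3.3.3] that the quotient exists when $R\to X$ is \emph{strongly} quasi-proper. This remains the hypothesis in [B.18] and in the monograph [B.Mg.23, ch.~VI]. The comment following Theorem 3.2.1 of [B.13] leaves open whether quasi-properness alone gives a quasi-proper meromorphic quotient.

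We prove two existence theorems. The first, Theorem \ref{main}, contains Barlet's. It says that for a quasi-proper relation the strong condition is needed only near the set
$$A:=\{x\in X\ /\ \dim R_x\geq n+2\},$$
where $R_x$ is the fiber of $R$ at $x$. This set is analytic of codimension at least $3$, and the quotient always exists on $X\setminus A$. The second, Theorem \ref{two}, says that \emph{every} meromorphic equivalence relation with $d\leq 2$ has a meromorphic quotient. In both theorems components of limit cycles may escape to infinity. The quotient maps are semi-proper, which is enough to make them universal.

Section 5 shows that these statements are sharp and answers the question of [B.13] in the negative. For $d=3$ there is a relation with no meromorphic quotient. Also for $d=3$, there is a quasi-proper relation with $A=\emptyset$ which has a quotient but no quasi-proper one. For $d=4$ there is a quasi-proper analytic equivalence relation, with all fibers of dimension at most $n+2$, which has no meromorphic quotient at all, even after removing an analytic set of codimension $\geq 4$ (Theorem \ref{none}). We do not decide whether a quasi-proper relation with $d=3$ and $A\neq\emptyset$ always has a meromorphic quotient.

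Instead of realizing the quotient in a space of cycles, we construct a flattening which blows up no more than is necessary. The relation then becomes open and Kaup's theorem applies. The construction starts from the blow-up of an ideal of coefficients, familiar from local flattening (see [S.93], [M.00], [B.15]), and continues with a contraction given by H. Cartan's theorem [C.60]. The last counterexample combines a standard flip with the transcendental map of W. Osgood [O.16]. Codimension two also appears, for a different quotient problem, in F. Bongiorno's work on algebraic foliations [Bo.21].

\section{Minimal geometric flattening.}

\subsection{Meromorphic equivalence relations.}

Complex spaces are reduced, Hausdorff and countable at infinity. Modifications are proper. A holomorphic map $f:M\to S$ is {\bf quasi-proper} if each point of $S$ has a neighbourhood $S'$ for which one compact subset of $M$ meets all irreducible components of all fibers over $S'$. It is {\bf semi-proper} if we ask only that the compact set meet all non empty fibers over $S'$. Kuhlmann's theorem [K.64] states that a semi-proper holomorphic map has closed analytic image.

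A subset of a pure dimensional space is {\bf thin} if it lies in a countable union of locally closed analytic subsets of smaller dimension. We use freely the following classical facts on a holomorphic map $f:M\to S$, with $S$ of pure dimension $m$ (see [R.57]). Outside a thin subset of $S$ the fibers have dimension at most $\dim M-m$; in particular $f(M)$ is thin if $\dim M<m$. The points at which the fiber has dimension $\geq k$ form a closed analytic subset of $M$. If $M$ has pure dimension $m+n$, the fibers have dimension $\geq n$ at each point; if moreover $S$ is normal, $f$ is open on the set where this dimension equals $n$.

\begin{defn}\label{relation}
Let $X$ have pure dimension $m$. A {\bf meromorphic equivalence relation} on $X$, with classes of dimension $n$ and codimension $d:=m-n$, is a closed analytic set $R\subset X\times X$ of pure dimension $m+n$ with the following property. For some dense Zariski open set $X^0$, the set $R^0:=R\cap(X^0\times X^0)$ is dense in $R$ and is the graph of an equivalence relation whose classes have pure dimension $n$. We call $R$ {\bf quasi-proper} if its first projection is.
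\end{defn}

The preimage in $R$ of a thin set under either projection is thin. So $X^0$ may be shrunk, and we take it smooth. Put $R_x:=\{y\ /\ (x,y)\in R\}$. We call a point $x\in X^0$ {\bf general} if $R_x\cap X^0$ is dense in $R_x$. As $\dim(R\setminus R^0)<m+n$, the other points form a thin set. Hence
\begin{equation}\label{dense}
\text{pairs $(x,y)\in R$ of general points are dense in $R$, and satisfy } R_x=R_y .
\end{equation}

\parag{Remark}
In [B.13] the graph may have further components which do not surject on $X$. They are discarded there, and one keeps the union $R_b$ of the surjecting components, of pure dimension $m+n$. This set satisfies Definition \ref{relation} with $X^0=X\setminus(Y\cup\Sigma)$, in the notation of [B.13]. Indeed the pairs $(x,y)$ with $x\in X^0$ and $y\notin Y$ are dense in $R_b$. At such a pair both projections have fibers of dimension $n$, since $x$ and $y$ have the same class. So the condition $y\in\Sigma$ defines a thin set of these pairs.

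\subsection{Minimal flattenings.}

Let $V\subset X$ be open and let $\tau:\hat V\to V$ be a modification. We denote by $G\subset\hat V\times X$ the strict transform of $R\cap(V\times X)$, and by $G_a\subset X$ its fiber at $a\in\hat V$. The second factor is always the whole of $X$. We have $\tau(a)\in G_a\subset R_{\tau(a)}$, and $G_a=R_{\tau(a)}$ where $\tau$ is an isomorphism.

\begin{defn}
Assume $\hat V$ normal. We call $\tau$ a {\bf flattening} if every $G_a$ has dimension $n$. We call $\tau$ {\bf minimal} if, for every compact irreducible analytic set $\Lambda$ of positive dimension in a fiber of $\tau$, the analytic set $\bigcup_{a\in\Lambda}G_a$ has dimension $>n$.
\end{defn}

For a flattening, $G$ is closed and $G\to\hat V$ is open. This gives the following continuity property:
\begin{equation}\label{cont}
\text{if } a_\nu\to a,\text{ then $G_a$ is the set of limits of sequences } y_\nu\in G_{a_\nu}.
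\end{equation}

\begin{lemma}\label{glue}
Two minimal flattenings of $V$ are uniquely isomorphic over $V$. So $V$ has a minimal flattening as soon as each of its points has a neighbourhood which has one.
\end{lemma}

\parag{Proof}
Let $V_3\subset\hat V_1\times\hat V_2$ be the graph of the bimeromorphic map between them. By (\ref{cont}) we have $G_a=G_b$ for $(a,b)\in V_3$. By minimality both projections of $V_3$ have finite fibers, and a finite modification of a normal space is an isomorphism. \fin

We say that $R$ is {\bf strongly quasi-proper near $x$} if some open neighbourhood $V$ of $x$ has a flattening for which $G\to\hat V$ is quasi-proper. The hypothesis of [B.13, Theorem 3.2.1] gives this near every point.

\begin{lemma}\label{sqp}
If $R$ is strongly quasi-proper near $x$, then a neighbourhood of $x$ has a minimal flattening, and $G$ is quasi-proper over it.
\end{lemma}

\parag{Proof}
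We use the canonical f-flattening ([M.00], [B.13, section 2.3], [B.15]). Let $\mathcal{C}_n^f(X)$ be the space of $n$-cycles with finitely many components. The closure in $V\times\mathcal{C}_n^f(X)$ of the graph of the family of generic fibers is a complex space and a modification of $V$, over which $G$ is the quasi-proper graph of the tautological family. Let $\hat V$ be its normalization. On each fiber of $\hat V\to V$ the map to $\mathcal{C}_n^f(X)$ has finite fibers. An $n$-dimensional analytic set carries only countably many cycles of $\mathcal{C}_n^f(X)$, so $\hat V$ is minimal. \fin

\subsection{Fibers of dimension $n+1$.}

\begin{prop}\label{local}
Let $x_0\in X$ satisfy $\dim R_{x_0}\leq n+1$, and let $K\subset X$ be compact. Then there are an open neighbourhood $V$ of $x_0$ and a minimal modification $\hat V\to V$ such that every $G_a$ has dimension $n$ at all points of $G_a\cap K$.
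\end{prop}

\parag{Proof}
We shrink $V$ whenever necessary. In the first three steps we work near one point $y\in R_{x_0}$. Choose an $(n+1)$-scale at $y$ adapted to $R_{x_0}$. It gives a neighbourhood $W$ of $y$, a polydisc $U\subset\C^{n+1}$ and a map $W\to U$, $y\mapsto0$, such that
$$R\cap(V\times W)\longrightarrow V\times U$$
is proper and finite. The image has pure codimension one. For any modification of $V$, we write $H$ for the strict transform of this image. Its fiber $H_a\subset U$ is the projection of $G_a\cap W$.

\medskip\noindent\emph{Step 1. There is a modification $\rho:M\to V$, with $M$ smooth, such that $H_a\neq U$ for all $a\in M$.}

Take first a resolution $M_1$ of $V$. If $P$ is a polydisc in $M_1$, then $H$ has a reduced equation $F$ on $P\times U$. The functions $F(\cdot,u)$, $u\in U$, generate a coherent ideal which does not depend on the choice of $F$, and so is defined on $M_1$. Let $M\to M_1$ be a smooth modification making this ideal invertible, and let $g$ be a local generator. Then $F/g$ is holomorphic, vanishes on the strict transform $H$, and vanishes identically on no set $\{a\}\times U$.

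\medskip\noindent\emph{Step 2. After shrinking $V$ and $U$, there is a holomorphic map
$$\psi:(M\times U)\setminus H\to\C^{n+1}$$
such that, for each $a\in M$, the map $\psi(a,\cdot)$ is meromorphic on $U$ with polar set exactly $H_a$.}

Let $F_i$ be reduced local equations of $H$ on an open cover of $M\times U$. Fix $j\in\{1,\dots,n+1\}$ and put $\partial_j:=\partial/\partial u_j$. For $r\geq1$ the holomorphic cocycle $\partial_j^r\log(F_i/F_l)$ defines an element $\kappa_r$ of the stalk of $R^1(\rho\times\id)_*\mathcal{O}_{M\times U}$ at $(x_0,0)$. By Grauert's direct image theorem [G.60], this stalk is a finitely generated module over a noetherian ring. So for some $k\geq1$ we have
$$\kappa_k=\sum_{1\leq r<k}c_r\kappa_r,\qquad c_r\in\mathcal{O}_{V\times U,(x_0,0)}.$$
After shrinking $V$ and $U$, and $W$ accordingly, there are therefore holomorphic functions $g_i$ such that
$$\psi_j:=\partial_j^k\log F_i-\sum_{1\leq r<k}c_r\,\partial_j^r\log F_i-g_i$$
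is independent of $i$. Put $\psi:=(\psi_1,\dots,\psi_{n+1})$.

By Step 1, each $\psi(a,\cdot)$ is meromorphic, with poles in $H_a$. Near a smooth point of $H_a$ we can write $F_i(a,\cdot)=h^\mu$, with $\mu\geq1$ and $\partial_jh\neq0$ for some $j$. For this $j$, the function $\partial_j^r\log F_i(a,\cdot)$ has a pole of order exactly $r$. So the leading pole of $\psi_j(a,\cdot)$ cannot cancel.

\medskip\noindent\emph{Step 3. Contraction.}

Define an equivalence relation on $M$ by
$$a\approx b\iff\rho(a)=\rho(b)\ \text{ and }\ \psi(a,\cdot)=\psi(b,\cdot).$$
It is closed, as one sees by evaluating $\psi$ at points $u\notin H_a\cup H_b$. So it is proper, because $\rho$ is proper. The open sets $M_u:=\{a\ /\ u\notin H_a\}$ cover $M$, and they are saturated by Step 2. On the part of $M_u$ over a chart of $V$, the coordinates of $\rho$ and the Taylor coefficients of $\psi(a,\cdot)$ at $u$ are invariant holomorphic functions which separate the classes.

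Cartan's theorem [C.60] states that the quotient by a proper equivalence relation is a complex space if invariant holomorphic functions separate points locally on the quotient. So $M/\!\approx$ is a complex space. It is a modification of $V$. Let $\hat V_y$ be its normalization. The map $\rho$ factors through $\hat V_y$.

For $b\in\hat V_y$, the set $H_b$ is the union of the $H_a$ with $a\in M$ over $b$. These $H_a$ all coincide, by Step 2. So $H_b\neq U$, and $G_b\cap W$ has dimension $n$ at each of its points.

Let $\Lambda$ be compact, irreducible and of positive dimension in a fiber of $\hat V_y\to V$. Choose a compact irreducible $\Lambda'\subset M$ mapping onto it. Suppose that the closed set $\bigcup_{b\in\Lambda}H_b$ is not $U$. For each $u$ in its complement, $\psi(\cdot,u)$ is holomorphic on $\Lambda'$, hence constant. Then $\Lambda'$ lies in a single class and $\Lambda$ is finite, a contradiction. Therefore
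\begin{equation}\label{sweep}
\dim\bigcup_{b\in\Lambda}(G_b\cap W)=n+1 .
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.}

We may assume that $x_0\in K$. Cover $K\cap R_{x_0}$ by finitely many of the sets obtained above, say $W_\alpha$, with modifications $\hat V_\alpha$ of a common $V$. Shrink $V$ so that the $W_\alpha$ cover $K\cap R_x$ for all $x\in V$. Let $\hat V$ be the normalized graph of the meromorphic map $V\dashrightarrow\prod_\alpha\hat V_\alpha$.

If $a\in\hat V$ has image $a_\alpha\in\hat V_\alpha$, then $G_a\cap W_\alpha=G_{a_\alpha}\cap W_\alpha$. Indeed one inclusion is clear, and the other follows by approaching $a$ with generic points, since the strict transform in $\hat V_\alpha\times W_\alpha$ is open over $\hat V_\alpha$. This gives the statement on dimensions. A compact analytic set of positive dimension in a fiber of $\hat V\to V$ has an image of positive dimension in some $\hat V_\alpha$. So (\ref{sweep}) gives minimality. \fin

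\begin{cor}\label{jump}
Assume that, for all $x$ near $x_0$, we have $\dim R_x\leq n+1$ and every $(n+1)$-dimensional component of $R_x$ meets a fixed compact set $K$. Then a neighbourhood of $x_0$ has a minimal flattening.
\end{cor}

\parag{Proof}
Apply Proposition \ref{local}. An $(n+1)$-dimensional component of $G_a$ would be a component of $R_{\tau(a)}$, so it would meet $K$. \fin

\section{Quotients of quasi-proper relations.}

\subsection{Semi-proper meromorphic quotients.}

\begin{defn}
A {\bf meromorphic quotient} of $R$ consists of a modification $\tau:\tilde X\to X$ and a holomorphic map $q:\tilde X\to Q$ to a complex space, with the following property. For $x,y$ in some dense open set $\Omega$ over which $\tau$ is an isomorphism, we have $(x,y)\in R$ if and only if $q(x)=q(y)$.

The quotient is {\bf semi-proper} (resp.\ {\bf quasi-proper}) if $q$ is surjective and semi-proper (resp.\ quasi-proper). It is {\bf geometrically flat} if $Q$ is normal and $q$ is surjective with fibers of pure dimension $n$.
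\end{defn}

A geometrically flat quotient is open, hence semi-proper. A meromorphic map $g:X\dashrightarrow Z$ is {\bf invariant} if $g(x)=g(y)$ whenever $(x,y)\in R$ and $g$ is holomorphic at $x$ and $y$. A meromorphic quotient is an invariant meromorphic map of generic rank $d$.

\begin{prop}\label{universal}
Let $X$ be irreducible and let $q:\tilde X\to Q$ be a semi-proper meromorphic quotient. Every invariant meromorphic map $g:X\dashrightarrow Z$ factors through a meromorphic map $Q\dashrightarrow Z$. In particular any two semi-proper quotients are bimeromorphically equivalent.
\end{prop}

\parag{Proof}
After a further modification, $g$ is holomorphic on $\tilde X$. Let $X'\subset\tilde X$ be the dense Zariski open set where $q$ is a submersion between manifolds. Pairs of points of $\Omega$ are dense in $X'\times_QX'$, so $g$ is constant on the fibers of $q|X'$. For $b$ outside a thin subset of $Q$, the set $X'\cap q^{-1}(b)$ is dense in $q^{-1}(b)$, so $g$ is constant on $q^{-1}(b)$.

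Let $K\subset\tilde X$ be compact and let $O\subset q(K)$ be open. By density of these fibers, $(q,g)$ maps $q^{-1}(O)$ into $(q,g)(K)$. So $(q,g)$ is semi-proper. Its image is an irreducible analytic set, proper over $Q$, with exactly one point over each $b$ outside a thin set. It is therefore the graph of a meromorphic map. \fin

The theorem of Kaup ([Ka.69], see also [G.83]) states that the quotient of a normal complex space by an open equivalence relation with closed analytic graph is a normal complex space. We use it in the following form.

\begin{lemma}\label{kaup}
If $X$ is normal and every $R_x$ has dimension $n$, then $R$ is the graph of an open equivalence relation, and $X\to X/R$ is a geometrically flat quotient.
\end{lemma}

\parag{Proof}
The projection $R\to X$ is open, and $R$ is reflexive and symmetric by density. Let $x,z\in R_y$, and take general points $y_\nu\to y$. By openness there are $x_\nu,z_\nu\in R_{y_\nu}\cap X^0$ converging to $x,z$. Then $(x_\nu,z_\nu)\in R^0$, so $(x,z)\in R$. Now Kaup's theorem applies. \fin

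\begin{prop}\label{criterion}
Let $V\subset X$ be an open set each point of which has a neighbourhood with a minimal flattening. Then $R\cap(V\times V)$ has a geometrically flat meromorphic quotient $q:\hat V\to Q$, where $\hat V$ is the minimal flattening of $V$. The strict transform of $R$ in $\hat V\times\hat V$ is $\hat V\times_Q\hat V$.
\end{prop}

\parag{Proof}
Let $\tau:\hat V\to V$ be given by Lemma \ref{glue}. The strict transform $\hat R\subset\hat V\times\hat V$ is a meromorphic equivalence relation on $\hat V$. By (\ref{dense}) and (\ref{cont}) we have $G_a=G_b$ for all $(a,b)\in\hat R$. As $\tau(b)\in G_b$, the map $\tau$ sends $\hat R_a$ into $G_a$. The fibers of $\hat R_a\to G_a$ are compact, and $G_b$ is constant along them. So they are finite, by minimality. Thus $\dim\hat R_a=n$ for all $a$, and Lemma \ref{kaup} applies. \fin

\subsection{Existence of the quotient.}

\begin{thm}\label{main}
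Let $R$ be a quasi-proper meromorphic equivalence relation on $X$ with classes of dimension $n$, and put $A:=\{x\in X\ /\ \dim R_x\geq n+2\}$.
\begin{enumerate}[i)]
\item The set $A$ is closed analytic of codimension at least $3$, and the restriction of $R$ to $X\setminus A$ has a geometrically flat meromorphic quotient.
\item If $R$ is strongly quasi-proper near each point of $A$, for instance if $A$ is empty, then $R$ has a geometrically flat meromorphic quotient on $X$.
\end{enumerate}
\end{thm}

\parag{Proof}
The set $\{(x,y)\in R\ /\ \dim_yR_x\geq n+2\}$ is closed, analytic and disjoint from $R^0$. It is a union of irreducible components of fibers, so it is quasi-proper over $X$. By Kuhlmann's theorem its image $A$ is closed analytic, and
$$\dim A\leq(m+n-1)-(n+2)=m-3.$$
Minimal flattenings exist near the points of $X\setminus A$ by Corollary \ref{jump}. In case ii) they also exist near the points of $A$, by Lemma \ref{sqp}. We conclude by Proposition \ref{criterion}. \fin

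\parag{Remarks}
\begin{enumerate}
\item Suppose that $R$ is strongly quasi-proper near every point. Then $G$ is quasi-proper over $\hat X$, by Lemmas \ref{glue} and \ref{sqp}. The proper map $\tau$ sends each component of $q^{-1}(q(a))$ onto a component of $G_a$, and $q$ is open. So $q$ is quasi-proper, and we recover the geometrically f-flat quotient of [B.13].
\item The proof of i) uses quasi-properness only for the components of dimension $>n$ of the fibers. The generic classes may have infinitely many components.
\end{enumerate}

\section{Classes of codimension at most two.}

\subsection{Statement, and transversals.}

\begin{thm}\label{two}
Every meromorphic equivalence relation with classes of codimension $d\leq2$ on an irreducible complex space has a semi-proper meromorphic quotient, with $Q$ normal.
\end{thm}

If $d\leq1$, a component of $R_x$ of dimension $>n$ can only be $X$ itself. So Corollary \ref{jump} and Proposition \ref{criterion} give the result. In the rest of this section $d=2$. We shall construct $Q$ from a suitable family of surfaces transversal to the classes.

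Replacing $X$ by a resolution and $R$ by its strict transform, we assume that $X$ is a connected manifold. Lemma \ref{kaup} gives an open quotient map $X^0\to Q^0$, which we write $x\mapsto[x]$. After shrinking $X^0$, the surface $Q^0$ is smooth.

\begin{defn}
Let $T$ be a normal surface, not necessarily connected, and let $\sigma:T\to X$ be holomorphic. For $t\in\sigma^{-1}(X^0)$ put $[t]:=[\sigma(t)]$, and let $T^0$ be the set of points which are isolated in their fiber for $t\mapsto[t]$. We call $T$ a {\bf transversal} if $T^0$ is dense in $T$.
\end{defn}

The set $T^0$ is Zariski open. Indeed a point $t\in\sigma^{-1}(X^0)$ lies in $T^0$ exactly when $(t,t)$ is isolated in its fiber for $(\sigma\times\sigma)^{-1}(R)\to T$. The map $T^0\to Q^0$ is open. Open subsets, normal modifications and countable disjoint unions of transversals are transversals.

For two transversals, let $\Gamma(T,T')$ be the closure of $T^0\times_{Q^0}T'^0$ in $T\times T'$. It is the closure of a Zariski open subset of the pull-back of $R$, so it is analytic. It has pure dimension $2$. In particular $\Gamma(T,T)$ is a meromorphic equivalence relation on $T$, with classes of dimension $0$.

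The points which are not isolated in their fiber for $\Gamma(T,T')\to T$ form a closed analytic set of dimension $\leq 1$. Its components have the form $\{t\}\times c$, where $c$ is a closed irreducible curve in $T'$. We call them {\bf vertical curves}. Only finitely many of them meet a given compact set. This is where the assumption $d=2$ is essential.

\parag{Notation}
For $E\subset X$ or $E\subset T$, we write $[E]$ for the image in $Q^0$ of $E\cap X^0$ or of $E\cap T^0$. For subsets of $Q^0$, we write $E\subset_*E'$ when $E\setminus E'$ is thin.

\begin{lemma}\label{cut}
For each open set $V\Subset X$ there are a transversal $T$ and a compact set $K\subset T$ such that $[V]\subset_*[K]$.
\end{lemma}

\parag{Proof}
On each compact subset of $X$ the volumes of the sets $R_x$, for $x\in V$ general, are uniformly bounded. This is Barlet's theorem on the volume of generic fibers [B.78].\footnote{No properness is needed. In a chart, Wirtinger's formula computes the volume by integrating the number of isolated points in the fibers of the coordinate projections $R_x\to\C^n$. On a compact semianalytic part of $R$ this number is bounded, by Gabrielov's finiteness theorem [Ga.68].} By Bishop's theorem [Bi.64], these reduced cycles have compact closure $\mathcal K$ in the space $\mathcal{C}_n^{loc}(X)$ of closed $n$-cycles. Every cycle of $\mathcal K$ meets $\bar V$, so it has positive degree in some adapted $n$-scale, and this is an open condition on the cycle.

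Hence there are finitely many coordinate polydiscs $U\times B\subset U\times B'$ in $X$, with $U\subset\C^n$ and $B\Subset B'\subset\C^2$, having the following property. For each general $x\in V$, one of the sets $R_x\cap(U\times B)$ is a non empty finite branched covering of $U$. We keep only the polydiscs which occur for some $x$.

Fix one of them. Let $N\subset U\times B'$ consist of the points outside $X^0$ and the points which are not isolated in their fiber for $y\mapsto(\pr_U(y),[y])$. The latter form an analytic subset of the connected manifold $(U\times B')\cap X^0$. It is a proper subset, since it misses $R_x\cap(U\times B)\cap X^0$ for an $x$ as above. So $N$ is thin, and $R\cap(X\times N)$ has dimension $<m+n$.

Put $T_u:=\{u\}\times B'$. For $u$ outside a thin subset of $U$, the set $N\cap T_u$ is thin in $T_u$, and $R\cap(X\times(N\cap T_u))$ has dimension $<m$. Then $T_u$ is a transversal with $T_u^0=T_u\setminus N$, and $R_x\cap T_u\subset T_u^0$ for $x$ outside a thin set.

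Choose such a $u$ for each polydisc. Let $T$ be the disjoint union of the $T_u$, and let $K$ be the union of the sets $\{u\}\times\bar B$. Then $[x]\in[K]$ for all $x\in V$ outside a thin set. Over the complement of a thin subset of $Q^0$, this exceptional set meets the fibers of $V\cap X^0\to[V]$ in dimension $<n$. Hence $[V]\subset_*[K]$. \fin

\begin{lemma}\label{finite}
There are transversals $T_k$, $k\geq1$, open sets $S_k\Subset T_k$ and compact sets $L_k\subset S_k$ such that:
\begin{enumerate}[a)]
\item for each open $V\Subset X$ we have $[V]\subset_*[L_1]\cup\dots\cup[L_k]$ for some $k$;
\item $\Gamma(S_j,S_k)$ is empty when $|j-k|\geq2$.
\end{enumerate}
\end{lemma}

\parag{Proof}
Let $(V_k)$ be an exhaustion of $X$ by relatively compact open sets. Using Lemma \ref{cut}, choose inductively a transversal $T_k$, a compact set $K_k$ and open sets $O_k$, $O'_k$, with $K_k\subset O_k\Subset O'_k\Subset T_k$ and
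$$[V_k]\cup[O'_1]\cup\dots\cup[O'_{k-1}]\subset_*[K_k].$$
At step $k\geq2$ we also arrange that the projection $\pr:\Gamma_k:=\Gamma(T_k,T_{k-1})\to T_k$ is open on $\Gamma_k\cap(O'_k\times O_{k-1})$, as follows. The vertical curves meeting the closure of this set lie over finitely many points of $T_k$. At each of them apply Proposition \ref{local} to the relation on $T_k\sqcup T_{k-1}$ and the compact set $\bar O_{k-1}$. A modification of a normal surface has discrete center, so after shrinking, these local modifications extend to one of $T_k$. We replace $T_k$ by it, and $K_k,O_k,O'_k$ by their preimages.

Put $S_1:=O'_1$, $L_1:=\bar O_1$ and, for $k\geq2$,
$$S_k:=O'_k\setminus\pr\big(\Gamma_k\cap(T_k\times K_{k-1})\big),\qquad
L_k:=\bar O_k\setminus\pr\big(\Gamma_k\cap(O'_k\times O_{k-1})\big).$$
Then $S_k$ is open, $L_k$ is compact and $L_k\subset S_k$. The part of $\Gamma_k$ outside $T_k^0\times T_{k-1}^0$ has dimension $\leq1$. So $[O_k]\subset_*[L_k]\cup[O_{k-1}]$, and a) follows by induction.

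If $j\leq k-2$, then $[S_j]\subset_*[K_{k-1}]$, while $[S_k]\cap[K_{k-1}]=\emptyset$. So the open set $[S_j]\cap[S_k]$ is thin, hence empty. This proves b). \fin

\subsection{Construction of the quotient.}

\parag{Proof of Theorem \ref{two}}
Let $S$ be the disjoint union of the $S_k$, with the relation $\Gamma(S,S)$. We claim that each point $s\in S_k$ has a neighbourhood with a minimal flattening.

By b), only the sets $\Gamma(T_k,T_j)$ with $|j-k|\leq1$ contribute over $S_k$. Finitely many of their vertical curves $\{t\}\times c$ meet $S_k\times S$. Choose a point of $c\cap S$ for each of them, and apply Proposition \ref{local} on $S$, at $s$, with this finite set as $K$. Each fiber $G_a$ obtained in this way is the trace on $S$ of a closed analytic subset of $\bigsqcup_{|j-k|\leq1}T_j$, namely the union of the fibers at $a$ of the $\Gamma(\hat V,T_j)$. If $G_a$ had dimension $1$, it would therefore contain the whole of $c\cap S$ for one of the irreducible curves $c$ above. It would then have dimension $1$ at a point of $K$, which is excluded. This proves the claim.

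Proposition \ref{criterion} now gives a transversal $\sigma:\hat S\to X$, which is a modification of $S$, and an open surjection $\pi:\hat S\to Q$ with discrete fibers onto a normal surface, such that $\Gamma(\hat S,\hat S)=\hat S\times_Q\hat S$. On $\hat S^0$ the open maps $s\mapsto[s]$ and $\pi$ have the same fibers. So $\theta([s]):=\pi(s)$ defines a homeomorphism $\theta$ of $[\hat S]$ onto an open subset of $Q$. By a), the open set
$$\Omega:=\{x\in X^0\ /\ [x]\in[\hat S]\}$$
is dense in $X$. Let $\tilde X\subset X\times Q$ be the closure of the graph of the map $x\mapsto\theta([x])$ on $\Omega$.

The points of this graph which do not lie over the thin set $\pi(\hat S\setminus\hat S^0)$ are dense in it. Since $\id\times\pi$ is open, it follows that $(\id\times\pi)^{-1}(\tilde X)$ is the closure of $X^0\times_{Q^0}\hat S^0$. This is the closure of a Zariski open subset of $(\id\times\sigma)^{-1}(R)$, so it is analytic. Locally $\pi$ is a finite map onto an open set, so $\tilde X$ is analytic.

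Let $V\Subset X$ be open. By a) and density, the part of $\tilde X$ over $V$ lies in $V\times\pi(\hat L_1\cup\dots\cup\hat L_k)$ for some $k$, where $\hat L_j\subset\hat S$ is the compact preimage of $L_j$. So $\tilde X\to X$ is proper. It is bijective over $\Omega$, whose preimage is dense. Hence it is a modification.

Let $q:\tilde X\to Q$ be the projection. As $\theta$ is injective, $q$ is a meromorphic quotient. Finally $(\sigma,\pi)$ maps $\hat S$ into $\tilde X$, and its composition with $q$ is the open surjection $\pi$. So $q$ is surjective and semi-proper. \fin

\section{Counterexamples.}

\subsection{Codimension three.}

Let $X:=\{(w,u,t)\in\C^3\ /\ |\mathrm{Re}\,w|<1\}$. Let $R\subset X\times X$ be the union of the diagonal, the submanifold
$$\{(w',u',t')=(w+1,u,ut)\}$$
and its image under the exchange of the factors. On $X^0:=\{u\neq0\}$ this is an equivalence relation whose classes have one or two points. Here $n=0$ and $d=3$.

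\begin{prop}\label{three}
Every invariant meromorphic map $g:X\dashrightarrow Z$ is independent of $t$. So $R$ has no meromorphic quotient.
\end{prop}

\parag{Proof}
Put $\ell:=\{u=t=0\}$ and $g_k(w,u,t):=g(w,u,u^kt)$. Call $k\geq0$ good if $g_k$ is holomorphic at some point of $\ell$. It is then holomorphic at all points of $\ell$ outside a discrete set.

Large integers are good. Indeed, by Hironaka's Chow lemma [H.75], near a point of $\ell$ the map $g$ becomes holomorphic after blowing up an ideal $(f_1,\dots,f_r)$. We may assume that the $f_i$ have no common factor. Then the smallest order $e$ in $u$ of the functions $f_i(w,u,0)$ is finite. For $k>e$, the functions $f_i(w,u,u^kt)$ generate the ideal $(u^e)$ at a generic point of $\ell$. So $g_k$ is holomorphic there.

Invariance gives $g_k(w,u,t)=g_{k+1}(w+1,u,t)$ for $-1<\mathrm{Re}\,w<0$. So $k$ is good if $k+1$ is, and therefore $0$ is good. At a point of $\ell$ where $g$ is holomorphic, let $\nu$ be the vanishing order of $\partial_tg$ along $\{u=0\}$, computed in a local embedding of $Z$. It does not depend on the embedding. It is locally constant on a connected set, hence constant. The identity
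$$\partial_tg(w,u,t)=u\,(\partial_tg)(w+1,u,ut)$$
gives $\nu\geq\nu+1$. So $\nu=\infty$. \fin

\parag{Remark}
The blow-up of $\ell$ is a flattening of this relation. So minimality cannot be omitted from Proposition \ref{criterion}.

\subsection{A construction of quasi-proper relations.}\label{construction}

Let $P_1,P_2$ be connected manifolds of dimension $d$, and let $F_i\subsetneq P_i$ be closed connected submanifolds. Let $\Gamma\subset P_1\times P_2$ be a closed connected submanifold of dimension $d$ which contains $F_1\times F_2$ as a hypersurface. Assume that each projection $p_i$ embeds $\Gamma\setminus(F_1\times F_2)$ as an open subset of $P_i\setminus F_i$.

Glue $P_1\setminus F_1$ and $P_2\setminus F_2$ along these open subsets. The graph of the gluing is closed, so we obtain a connected Hausdorff manifold $M$. The graph $I_i$ of the inclusion $P_i\setminus F_i\to M$ is closed in $P_i\times M$. Indeed, a limit point of $I_1$ over $F_1$ would give a point of $\Gamma$ in $F_1\times(P_2\setminus F_2)$, and there is none. The case of $I_2$ is symmetric.

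Let $\Delta_1,\Delta_2\subset\C$ be disjoint open discs. Glue each $P_i\times\Delta_i$ to $M\times\C$ along $(P_i\setminus F_i)\times\Delta_i$. Since the $I_i$ are closed, we obtain a connected Hausdorff manifold $X$ of dimension $d+1$. It is the disjoint union of $X^0:=M\times\C$ and of the closed submanifolds $A_i:=F_i\times\Delta_i$.

Let $R$ be the closure in $X\times X$ of the relation on $X^0$ whose classes are the lines $\{p\}\times\C$. In the product of any two of the three open pieces of $X$, it is defined by asking that the pair of first coordinates lie in the diagonal, in $I_i$ or in $\Gamma$, according to the case. So $R$ is a closed connected submanifold, and is a meromorphic equivalence relation with $n=1$. Its fibers are
$$R_{(p,s)}=\{p\}\times\C\quad(p\in M),\qquad
R_{(p,s)}=(\{p\}\times\Delta_i)\cup A_{3-i}\quad(p\in F_i).$$
Each component of $R_x$ either contains $x$ or is one of $A_1,A_2$. Hence {\bf $R$ is quasi-proper}.

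Moreover $R\cup(A_1\times A_1)\cup(A_2\times A_2)$ is the graph of an equivalence relation on all of $X$. Its classes are the lines and the set $A_1\cup A_2$. Its three irreducible components are quasi-proper over $X$, and only $R$ surjects on $X$. So it is a quasi-proper analytic equivalence relation in the sense of [B.13, Definition 3.1.1], with $R_b=R$.

\subsection{A quotient which cannot be quasi-proper.}

Let $D$ be the unit disc. Take $P_1=P_2:=D\times\C^2$ and $F_i:=D\times\{0\}$. Let $\Gamma$ be parametrized by $(c,c',a)\in D\times D\times\C$, with
$$p_1=(c,a,ac'),\qquad p_2=(c',a,ac).$$
This is an open piece of the standard flop, and it satisfies the assumptions of section \ref{construction}. Here $d=3$ and all fibers of $R$ have dimension $\leq n+1$. So Theorem \ref{main} applies.

\begin{prop}
This relation has a geometrically flat meromorphic quotient, but no quasi-proper meromorphic quotient.
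\end{prop}

\parag{Proof}
The manifold $\Gamma$ is an open subset of the blow-up of each $P_i$ along $F_i$. Let $Q$ be obtained by gluing these two blow-ups along $\Gamma$. The blow-up of $X$ along $A_1\cup A_2$ has a natural submersion $q$ onto $Q$, which is a geometrically flat quotient. The divisor
$$E:=Q\setminus M=(D\times\PP^1)\cup(\PP^1\times D)$$
is not compact and has only constant holomorphic functions. For $e=(c,c')\in D\times D$, the image of $q^{-1}(e)$ in $X$ has the component $\{(c',0,0)\}\times\Delta_2$. This component leaves every compact set when $|c'|\to1$.

Suppose that $q':X'\to Q'$ is a quasi-proper quotient. By Proposition \ref{universal} there are modifications $\alpha:Q''\to Q$ and $\alpha':Q''\to Q'$ compatible with the quotient maps. Let $E''$ be the strict transform of $E$. The irreducible analytic set $\alpha'(E'')$ is not compact and has only constant holomorphic functions. As a non compact irreducible curve is Stein, $\alpha'(E'')$ is a surface.

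The points of $Q'$ with an infinite $\alpha'$-fiber form an analytic set of dimension $\leq1$. So there is a point $e_0\in D\times\partial D\subset E$ such that $h:=\alpha'\circ\alpha^{-1}$ is holomorphic near $e_0$ and $\alpha'$ is finite over a neighbourhood of $h(e_0)$. Let $e=(c,c')\in D\times D$ tend to $e_0$. The image in $X$ of $q'^{-1}(h(e))$ contains the image of $q^{-1}(e)$, and lies in the union of the images of finitely many fibers of $q$. So it is a curve having $\{(c',0,0)\}\times\Delta_2$ as a component. Some component of $q'^{-1}(h(e))$ maps onto this one, and therefore leaves every compact set. This contradicts quasi-properness at $h(e_0)$. \fin

\subsection{A quasi-proper relation with no quotient.}

Let $\lambda$ be a holomorphic function on $D$ with no meromorphic continuation across any point of $\partial D$, for instance $\lambda(c)=\sum_{k\geq1}c^{k!}$. Take
$$P_1:=D\times\C^3,\quad F_1:=D\times\{0\},\qquad P_2:=\C^2\times\C^2,\quad F_2:=\C^2\times\{0\}.$$
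Let $\Gamma$ be parametrized by $(c,y,z,a)\in D\times\C^3$, with
$$p_1=(c,\ a,\ a\eta,\ ae^{\eta}+a^2z),\qquad p_2=(y,\ z,\ a,\ ac),\qquad\text{where }\ \eta:=y+\lambda(c)z.$$
The four parameters occur among the coordinates of $(p_1,p_2)$, so $\Gamma$ is a closed submanifold. The hypersurface $\{a=0\}$ is $F_1\times F_2$. When $a\neq0$, each of $p_1$ and $p_2$ determines all four parameters. So section \ref{construction} applies. It gives a quasi-proper analytic equivalence relation on a connected manifold $X$ of dimension $5$, with $n=1$ and $d=4$. All fibers have dimension $\leq n+2$, and the set $A$ of Theorem \ref{main} is $A_1$, of codimension $3$.

\begin{thm}\label{none}
Let $Y\subset X$ be a closed analytic subset of codimension $\geq4$, possibly empty. Every invariant meromorphic map $g$ from $X\setminus Y$ to a complex space $Z$ has rank at most $2$. In particular this relation has no meromorphic quotient on $X$, nor on $X\setminus Y$.
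\end{thm}

\parag{Proof}
Choose $s_i\in\Delta_i$ such that $Y_i:=Y\cap(P_i\times\{s_i\})$ is discrete. The indeterminacy set of $g$ has codimension $\geq2$, so $g$ restricts to meromorphic maps $g_i$ on $P_i\setminus Y_i$. They have the same rank as $g$, which is constant along the lines. Consider them in charts of the blow-ups along $F_1$ and $F_2$:
$$\Phi(c,\eta,v,a):=g_1(c,a,a\eta,av),\qquad\Psi(c,y,z,a):=g_2(y,z,a,ac).$$
In $\Psi$ the variable $c$ runs over all of $\C$. For $c\in D$, invariance gives
\begin{equation}\label{inv}
\Psi(c,y,z,a)=\Phi(c,\eta,e^\eta+az,a),\qquad\eta=y+\lambda(c)z.
\end{equation}

The map $\Psi$ is holomorphic at all points of $\{a=0\}$ outside a thin subset, and this subset cannot contain the real hypersurface $\{|c|=1\}$. So there is a polydisc $\Pi$, centered at a point with $|c|=1$ and $a=0$, on which $\Psi$ is holomorphic with values in a chart $Z'\subset\C^N$ of $Z$. On $\Pi$ write
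$$\Psi=\sum_{k\geq0}a^k\Psi_k(c,y,z).$$

The blow-up of $P_1$ along $F_1$ has exceptional divisor $D\times\PP^2$, and $(\eta,v)$ are affine coordinates on $\PP^2$. Call $c\in D$ \emph{admissible} if $\{c\}\times\C^3$ misses $Y_1$, and the indeterminacy set of the lift of $g_1$ meets $\{c\}\times\PP^2$ in a proper algebraic subset. All but countably many $c$ are admissible. Every non empty open piece of the curve $v=e^\eta$ is Zariski dense in $\PP^2$. So there is a point $(c_1,y_1,z_1,0)\in\Pi$, with $c_1\in D$, such that $\Phi$ is holomorphic at the corresponding point $(c_1,\eta_1,e^{\eta_1},0)$. By (\ref{inv}) its value there lies in $Z'$. On a small polydisc around this point write
$$\Phi=\sum_{k\geq0}a^k\Phi_k(c,\eta,v).$$
We show by induction that each $\Phi_k$ depends only on $c$. Then $\Phi$ depends only on $(c,a)$, which proves the theorem.

Assume that $\Phi_j$ depends only on $c$ for $j<k$. Comparing the coefficients of $a^k$ in (\ref{inv}) gives
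$$\Psi_k(c,y,z)=\Phi_k(c,\eta,e^\eta)$$
near $(c_1,y_1,z_1)$. Hence $\partial_z\Psi_k=\lambda(c)\,\partial_y\Psi_k$ near this point, and so on the convex set $\Pi\cap\{|c|<1\}$. If $\partial_y\Psi_k$ were not identically zero, this identity would continue $\lambda$ meromorphically across a point of $\partial D$. So $\partial_y\Psi_k=0$. In other words,
\begin{equation}\label{const}
\Phi_k(c,\cdot,\cdot)\ \text{ is constant on an open piece of the curve }\ v=e^\eta .
\end{equation}

Fix an admissible $c$ near $c_1$. Let $W$ be the graph of the meromorphic map $g_1(c,\cdot)$ on the blow-up of $\C^3$ at the origin. Let $W_0\subset W$ be the strict transform of $\PP^2$. It is compact and irreducible.

If $k=0$, the fibers of the holomorphic map $W_0\to Z$ project to algebraic subsets of $\PP^2$. By (\ref{const}) one of these subsets is Zariski dense, hence is all of $\PP^2$. So $W_0\to Z$ is constant.

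If $k\geq1$, the set $W_0$ is mapped to the point $\Phi_0(c)$. So a neighbourhood of $W_0$ in $W$ is mapped into $Z'\subset\C^N$. Since $a$ is the first coordinate of $\C^3$, the expression
$$a^{-k}\Big(g_1(c,\cdot)-\sum_{j<k}a^j\Phi_j(c)\Big)$$
is a vector of meromorphic functions on this neighbourhood. It is holomorphic near the points of $W_0$ where $\Phi$ was expanded. So it restricts to a meromorphic vector on $W_0$, which extends $\Phi_k(c,\cdot,\cdot)$. Therefore $\Phi_k(c,\cdot,\cdot)$ is rational, and by (\ref{const}) it is constant.

In both cases $\Phi_k(c,\cdot,\cdot)$ is constant for admissible $c$ near $c_1$. By continuity and analytic continuation $\Phi_k$ depends only on $c$. \fin

\parag{Comment}
We may replace $X$ by $X\times\C^r\times\C^s$, with equality on $\C^r$ and the total relation on $\C^s$. This preserves quasi-properness and changes $(d,n)$ into $(d+r,n+s)$. A quotient of the product would restrict to an invariant map of rank $d$ on a generic copy of $X$. So there are relations with no meromorphic quotient for all $d\geq3$ and $n\geq0$, and quasi-proper ones for all $d\geq4$ and $n\geq1$.

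Two questions on quasi-proper relations are not settled here. The first is whether a meromorphic quotient always exists when $d=3$; by Theorem \ref{main}, it can fail to exist only if some $R_x$ contains a hypersurface of $X$. The second is whether, for $d=2$, the quotient can always be chosen quasi-proper.

\parag{References}
\begin{enumerate}

\item{[B.78]} Barlet, D. \textit{Majoration du volume des fibres g\'en\'eriques et forme g\'eom\'etrique du th\'eor\`eme d'aplatissement}, S\'eminaire Lelong--Skoda 1978--1979, Lecture Notes in Math. 822 (1980), p.~1--17.

\item{[B.08]} Barlet, D. \textit{Reparam\'etrisation universelle de familles f-analytiques de cycles et th\'eor\`eme de f-aplatissement g\'eom\'etrique}, Comment. Math. Helv. 83 (2008), p.~869--888.

\item{[B.13]} Barlet, D. \textit{Quasi-proper meromorphic equivalence relations}, Math. Z. 273 (2013), p.~461--484. Statement numbers refer to the preprint of 2010, arXiv:1006.0309.

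\item{[B.15]} Barlet, D. \textit{Strongly quasi-proper maps and the f-flattening theorem}, arXiv:1504.01579.

\item{[B.18]} Barlet, D. \textit{Meromorphic quotients for some holomorphic G-actions}, Bull. Soc. Math. France 146 (2018), p.~441--477.

\item{[B.Mg.23]} Barlet, D. and Magn\'usson, J. \textit{Cycles of finite type}, arXiv:2305.13005.

\item{[Bi.64]} Bishop, E. \textit{Conditions for the analyticity of certain sets}, Michigan Math. J. 11 (1964), p.~289--304.

\item{[Bo.21]} Bongiorno, F. \textit{On the construction of quotient spaces by algebraic foliations}, arXiv:2110.05963.

\item{[C.60]} Cartan, H. \textit{Quotients of complex analytic spaces}, Contributions to Function Theory, Tata Institute (1960), p.~1--15.

\item{[Ga.68]} Gabrielov, A. \textit{Projections of semi-analytic sets}, Funct. Anal. Appl. 2 (1968), p.~282--291.

\item{[G.60]} Grauert, H. \textit{Ein Theorem der analytischen Garbentheorie und die Modulr\"aume komplexer Strukturen}, Publ. Math. IH\'ES 5 (1960).

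\item{[G.83]} Grauert, H. \textit{Set theoretic complex equivalence relations}, Math. Ann. 265 (1983), p.~137--148.

\item{[G.86]} Grauert, H. \textit{On meromorphic equivalence relations}, Aspects Math. E9 (1986), p.~115--147.

\item{[H.75]} Hironaka, H. \textit{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975), p.~503--547.

\item{[Ka.69]} Kaup, B. \textit{\"Uber offene analytische \"Aquivalenzrelationen auf komplexen R\"aumen}, Math. Ann. 183 (1969), p.~6--16.

\item{[K.64]} Kuhlmann, N. \textit{\"Uber holomorphe Abbildungen komplexer R\"aume}, Archiv der Math. 15 (1964), p.~81--90.

\item{[M.00]} Mathieu, D. \textit{Universal reparametrization of a family of cycles: a new approach to meromorphic equivalence relations}, Ann. Inst. Fourier 50 (2000), p.~1155--1189.

\item{[O.16]} Osgood, W. F. \textit{On functions of several complex variables}, Trans. Amer. Math. Soc. 17 (1916), p.~1--8.

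\item{[R.57]} Remmert, R. \textit{Holomorphe und meromorphe Abbildungen komplexer R\"aume}, Math. Ann. 133 (1957), p.~328--370.

\item{[S.93]} Siebert, B. \textit{Fibre cycles of holomorphic maps I. Local flattening}, Math. Ann. 296 (1993), p.~269--283.

\item{[S.94]} Siebert, B. \textit{Fibre cycles of holomorphic maps II. Fibre cycle space and canonical flattening}, Math. Ann. 300 (1994), p.~243--271.

\end{enumerate}

\end{document}
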